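# Interpretable groups in fields with generic derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an algebraically bounded or o-minimal theory of fields of characteristic $0$, expanded by finitely many generic derivations, commuting or not. We prove that every interpretable group, of any dimension, is definably isomorphic to $\{g\in G:\nabla g\in H\}$, where the group $G$ and the subgroup $H$ of its prolongation are interpretable without the derivations. In finite dimension $H$ is the image of a section, which recovers and extends the $D$-group theorem of Peterzil, Pillay and Point. Along the way we prove the conjecture of Fornasiero and Terzo that generic derivations add no new imaginaries.

## 1. Introduction

### Setting

Let $T$ be a complete $L$-theory of fields of characteristic $0$, possibly with extra structure. After Morleyizing, $T$ eliminates quantifiers. Put $F=\operatorname{dcl}_L(\emptyset)$. We assume one of the following.

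* **(A)** $T$ is *algebraically bounded*: in every model, $\operatorname{acl}_L(B)$ is the relative algebraic closure of the field $F(B)$. Examples are algebraically closed, real closed, $p$-adically closed, pseudofinite and henselian valued fields.
* **(O)** $T$ is an o-minimal expansion of the theory of real closed fields.

In case (A) every derivation is called *admissible*. In case (O) a derivation $D$ is *admissible* if $Df(a)=\sum_k\frac{\partial f}{\partial x_k}(a)\,Da_k$ for every $\emptyset$-definable $C^1$ function $f$ on an open set.

Let $\Delta=(\partial_1,\dots,\partial_m)$ and $L_\Delta=L\cup\Delta$. Consider models of $T$ with $m$ admissible derivations extending prescribed derivations of $F$. Either the derivations are required to commute (the *commuting case*) or they are not (the *free case*). In each case there is a model completion $T_\Delta$ [FK, FT1, FKM].

We work in a large saturated model $(K,\Delta)$ of $T_\Delta$, and $M$ always denotes a small elementary substructure. An interpretable group is *real* if its domain is a subset of some $K^n$; these are the "definable groups" of the papers cited below. A real group $\Gamma$ defined over $M$ is *finite-dimensional* if each $g\in\Gamma$, together with all its derivatives, has finite $\operatorname{acl}_L$-dimension over $M$. Section 2 extends dimension to imaginaries.

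### Previous results

* In differentially closed fields, definable groups embed in algebraic groups, and the finite-dimensional ones come from algebraic $D$-groups (Buium [B], Pillay [P1]).
* Peterzil, Pillay and Point [PPP2], building on [PPP1], treat finite-dimensional real groups $\Gamma$ with $m=1$. For $T$ o-minimal or $p$-adically closed they prove $\Gamma\cong\{g\in G:\nabla g=s(g)\}$ for an $L$-definable $D$-group $(G,s)$. For pseudofinite fields they obtain a virtual isogeny with such a group, with $(G,s)$ algebraic. Point [Po] studies the finite-dimensional problem for dp-minimal topological fields.
* Pillay, Point and Rideau-Kikuchi [PPR] allow infinite dimension, in case (A) with commuting derivations. They prove that every real group *embeds* in an $L$-*interpretable* group. They do not describe the image, and they note that their ambient group, unlike that of [PPP1], involves a quotient.
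* In case (O), $T_\Delta$ eliminates imaginaries [FK, FKM]. In case (A), Fornasiero and Terzo conjectured that $T_\Delta$ eliminates imaginaries relative to $T^{eq}$ [FT2, Conjecture 3.7]. This is known when $T$ has a suitable definable topology, and when $T$ is simple and eliminates imaginaries [CP, FT2]. It is still listed as a conjecture in [FKM].

### New results

Every $L$-interpretable group $G$ has a *prolongation* $\tau G$. This is an $L$-interpretable group with an $L$-definable homomorphism $\pi:\tau G\to G$ and an $L_\Delta$-definable homomorphic section $\nabla_G$. For real $G$ we have $\nabla_G(g)=(g,\partial_1g,\dots,\partial_mg)$ up to an $L$-definable change of coordinates. We construct $\tau G$ in Section 7 and check that it agrees with the prolongation of definable groups in [PPP2].

A subset of an $L$-definable set $Y$ is *dense* in $Y$ if it meets every $L(K)$-definable subset of $Y$ of dimension $\dim Y$.

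**Theorem A.** *Let $\Gamma$ be any group interpretable in $(K,\Delta)$ over $M$. There are an $L(M)$-interpretable group $G$ and an $L(M)$-definable subgroup $H\le\tau G$ with $\pi(H)=G$ such that $\Gamma$ is $L_\Delta(M)$-definably isomorphic to*
$$(G,H)^\Delta=\{g\in G:\nabla_G(g)\in H\},$$
*and this subgroup is dense in $G$. The pair can be chosen so that, in addition:*

1. *if $\Gamma$ is real, then $G$ and $\tau G$ are real;*
2. *if $\Gamma$ is finite-dimensional, then $H=s(G)$ for an $L(M)$-definable homomorphic section $s$ of $\pi$, so that $\Gamma\cong(G,s)^\Delta:=\{g\in G:\nabla_G(g)=s(g)\}$.*

Conversely, every $(G,H)^\Delta$ is an interpretable group, so this describes exactly the interpretable groups. For example, let $K$ be $p$-adically closed with valuation ring $\mathcal O$ and $m=1$. The infinite-dimensional group $\{x:\partial x\in\mathcal O\}$ arises from $G=K\times\mathcal O$ and $H=\{(x,y,x',y'):x'=y\}$.

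**Theorem B.** *Every $L_\Delta$-definable $X\subseteq K^n$ has the form $\{x:\nabla^kx\in Y\}$, where $\nabla^kx$ lists the derivatives of order at most $k$ and $Y$ is an $L$-definable set whose code is interdefinable with the code of $X$. Hence $T_\Delta$ eliminates imaginaries relative to $T^{eq}$.*

Theorem A removes from the main theorem of [PPP2] the restrictions to finite dimension, to one derivation and to real groups. It covers all algebraically bounded fields. In particular, for pseudofinite fields it gives an isomorphism, with $G$ an $L$-definable group.

Compared with [PPR], Theorem A identifies the image and removes the quotient. It also covers o-minimal theories, free derivations and interpretable groups. We do work over a model, whereas [PPR] keeps the original parameter set.

Theorem B is new in case (A), where it proves the Fornasiero–Terzo conjecture.

The main step is Theorem 6.4: every group has finite coordinates in which the group law involves no derivatives, at any point.

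## 2. Preliminaries

Parameter sets are small. $K^{eq}$ denotes the imaginary expansion of the **$L$-reduct**, and a *sort* is a finite product of its sorts. We write $\equiv^L$ and $\equiv^\Delta$ for equality of types in the two languages. A condition is *closed* if it is type-definable, and *open* if its negation is closed.

Let $\Theta$ be the free commutative monoid on $\Delta$ in the commuting case, and the free monoid in the free case. Write $|\theta|$ for the length of $\theta$.

### 2.1. Quoted facts

On $K$, the operator $\operatorname{cl}=\operatorname{acl}_L$ is a pregeometry, and the associated dimension of definable sets is definable in families [vdD, JY]. We write $\dim(a/B)$ and $A\downarrow_BC$ for its rank and independence. From [FK, FT1, FKM] we use:

* **(QE)** Every $L_\Delta$-formula in real variables $x$ is equivalent to an $L$-formula in finitely many $\theta x$.
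* **(EC)** Let $M'\succ_LM$ be small and carry admissible derivations extending those of $M$, commuting in the commuting case. Then $M'$ embeds in $(K,\Delta)$ over $M$.

We also use three standard facts about admissible derivations $D,D'$ of $K$.

* **(D1)** If the family $t$ is independent over $B\supseteq F$, there is an admissible derivation that agrees with $D$ on $B$ and takes any prescribed values on $t$.
* **(D2)** Let $B\supseteq F$ be a differential subfield and $c\in\operatorname{cl}(Ba)$. There are an $L(B)$-formula $\psi(x,y)$, algebraic in $y$ and true of $(a,c)$, and $L(B)$-definable functions $\Lambda_i$, such that $Dc'=\Lambda_i(a',c',Da')$ whenever $\psi(a',c')$ holds and $D|_B=\partial_i|_B$.
* **(D3)** If $D-D'$ vanishes on $B\supseteq F$, it vanishes on $\operatorname{cl}(B)$. The same holds for $[D,D']$.

In case (A) these are elementary, and (D2) comes from differentiating a minimal polynomial. In case (O), (D1) is in [FK, §2]. For (D2) and (D3), write $c$ as a $\emptyset$-definable function of an independent tuple. This function is $C^2$ near that tuple, and the chain rule applies.

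### 2.2. Dimension of imaginaries

The next lemma gives a convenient form of Gagelman's dimension [G].

**Lemma 2.1.** *Each sort $S$ has an $L(\emptyset)$-definable map $r:S\to K^k$ such that, for every $B\subseteq K$, every $e\in S$ has a real representative $a$ with $a\downarrow_{r(e)}B$.*

*Proof.* Let $C_e$ be the set of representatives of $e$. There is a real tuple $c\in\operatorname{dcl}_L(e)$ such that $C_e$ lies in an $L(c)$-definable set of the same dimension. In case (A), take generators of the field of definition of the ideal of $C_e$. In case (O), use elimination of imaginaries for $T$.

For a fixed function $e\mapsto c$ and a fixed definable family, this property is first order in $e$. Compactness therefore gives a single map $r$. Now take $a\in C_e$ with $\dim(a/B\,r(e))\geq\dim C_e$. ∎

Fix these maps, with $r$ the identity on $K$ and acting coordinatewise on tuples. Given $E\subseteq K^{eq}$ and a real set $B$, we can choose representatives $\tilde E$ of the elements of $E$ one at a time so that $\tilde E\downarrow_{r(E)}B$. Taking $B=K\cap\operatorname{acl}_L(E)$ shows that
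$$\operatorname{cl}(E):=K\cap\operatorname{acl}_L(E)=\operatorname{cl}(r(E)).$$
We define $\dim$ and $\downarrow$ on $K^{eq}$ by applying $r$ to all arguments. Additivity, symmetry, monotonicity and transitivity are inherited. The condition $\dim(e/e')\ge k$ is closed.

*Extension* also holds: given $b$ and $E\subseteq E'$, there is $b'\equiv^L_Eb$ with $b'\downarrow_EE'$. Indeed, we may assume $b$ is real. Choose $\tilde E\downarrow_{r(E)}b$, and apply extension over the real set $\tilde E$.

For an $L(E)$-definable set $Y$, it follows that
$$\dim Y:=\dim r(Y)=\max_{e\in Y}\dim(e/E),$$
with $\dim\emptyset=-\infty$. This dimension is definable in families. Points attaining the maximum are *$L$-generic* over $E$. An $L$-definable $Y'\subseteq Y$ is *large* if $\dim(Y\setminus Y')<\dim Y$, and "almost all" means "on a large subset".

We will use the following consequence of additivity.

* **(W)** If the sets $B_i$ are independent over $E$, then $e\downarrow_EB_i$ for all but at most $\dim(e/E)$ indices $i$.

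Indeed, each exceptional $i$ has $\dim(e/EB_{\le i})<\dim(e/EB_{<i})$.

### 2.3. Jets

For $e$ in a sort and $0\le n\le\infty$, put
$$\nabla^ne=\big(e,(\theta r(e))_{1\le|\theta|\le n}\big),\qquad\nabla=\nabla^1.$$
Let $\langle E\rangle$ consist of $E$, $F$ and the entries of all $\theta r(e)$ with $e\in E$ and $\theta\in\Theta$. Call $E$ *differential* if $E=\langle E\rangle$. An $L_\Delta(M)$-definable subset of a sort is *finite-dimensional* if $\dim(\langle e\rangle/M)<\infty$ for each of its elements $e$.

Let $E$ be differential. A family $z=(z_\theta)_{\theta\in\Theta}$ of real tuples is a *formal jet over $E$* if there are admissible derivations $D_i$ of $K$ with $D_i=\partial_i$ on $E\cap K$ and $D_iz_\theta=z_{\partial_i\theta}$. Conjugating the $D_i$ by automorphisms shows that this depends only on $\operatorname{tp}_L(z/E)$.

The next two lemmas extend known facts about real tuples (see [PPP1, FT2, PPR]) to $K^{eq}$.

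**Lemma 2.2.** *Let $E\subseteq E'$ be differential, and let $z$ be a formal jet over $E$ with $z\downarrow_EE'$. Then $z\equiv^L_{E'}\nabla^\infty a$ for some real $a$.*

*Proof.* Choose $M$ with $E'\subseteq M^{eq}$. Moving $z$ over $E'$, we may assume $z\downarrow_EM$. Let $D_i$ witness that $z$ is a formal jet. Let $t$ be a basis of $z$ over $E$; it is independent over $M$. Take a small $M'\prec_LK$ containing $Mz$, and a basis $t'$ of $M'$ over $Mz$.

By (D1) there are admissible $D_i'$ equal to $\partial_i$ on $M$, to $D_i$ on $t$, and to $0$ on $t'$. By (D3), $D'_i=D_i$ on $z$. By (D2), $D'_i$ preserves $M'$. In the commuting case the $D'_i$ commute on $M$, $z$ and $t'$, hence on $M'$. Apply (EC). ∎

**Lemma 2.3.** *Let $E\subseteq E'$ be differential.*

(a) *$e\equiv_E^\Delta e'$ if and only if $\nabla^\infty e\equiv^L_E\nabla^\infty e'$. Hence every $L_\Delta(E)$-definable subset of a sort is $\{e:\nabla^ne\in Z\}$ for some $n$ and some $L(E)$-definable $Z$.*

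(b) *Let $n\le\infty$, $z\equiv^L_E\nabla^ne$ and $z\downarrow_EE'$. There is $e'\equiv^\Delta_Ee$ with $\nabla^ne'\equiv^L_{E'}z$ and $\langle e'\rangle\downarrow_EE'$.*

(c) *$\operatorname{dcl}_\Delta(E)\cap K^{eq}=\operatorname{dcl}_L(E)$.*

*Proof.* (a) Only the "if" direction needs proof. Absorbing finite parts of $E$ into $e$ and $e'$, we may ignore $E$. Let $\sigma$ be an $L$-automorphism sending $\nabla^\infty e$ to $\nabla^\infty e'$, and let $a$ represent $e$. The derivations $\sigma\partial_i\sigma^{-1}$ show that $\sigma(\nabla^\infty a)$ is a formal jet over $\langle e'\rangle$. By Lemma 2.2 it has the same $L$-type over $e'$ as some $\nabla^\infty a'$. Then $a'$ represents $e'$, and $a'\equiv^\Delta a$ by (QE). The last assertion follows by compactness.

(b) Let $a$ represent $e$. Choose $w$ with $(z,w)\equiv_E^L(\nabla^ne,\nabla^\infty a)$ and $zw\downarrow_EE'$. Lemma 2.2 gives $a'$ with $\nabla^\infty a'\equiv^L_{E'}w$, and $a'\equiv^\Delta_Ea$ by (a). Since $\nabla^ne\in\operatorname{dcl}_L(\nabla^\infty a)$ by (D2), the class $e'$ of $a'$ is as required.

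(c) Let $e\in\operatorname{dcl}_\Delta(E)\cap K^{eq}$. Extension and (b), applied with $E'=\langle Ee\rangle$, give $r(e)\subseteq\operatorname{cl}(E)$. The set $\operatorname{cl}(E)$ is closed under $\Delta$ by (D2). By (D3), every $L$-automorphism $\sigma$ over $E$ commutes with $\Delta$ on this set. So $\sigma(\nabla^\infty e)=\nabla^\infty(\sigma e)$, and (a) gives $\sigma e=e$. ∎

Let $u,v$ be $L_\Delta(M)$-definable maps from the same set into sorts. Write $v\preceq u$ if $v=f\circ u$ for an $L(M)$-definable function $f$, which we may take to be total. Write $u\asymp v$ if $u\preceq v\preceq u$. Clearly $\nabla^k\nabla^nu\asymp\nabla^{k+n}u$.

**Lemma 2.4.**

* **(J1)** *If $u$ is injective, then $v\preceq\nabla^nu$ for all large $n$.*
* **(J2)** *If $r(v(x))\subseteq\operatorname{cl}(Mu(x))$ for all $x$, then $\nabla^nv\preceq(v,\nabla^nu)$ for all $n$. In particular, $v\preceq u$ implies $\nabla^nv\preceq\nabla^nu$.*

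*Proof.* By Lemma 2.3(c) and compactness, $v$ is piecewise an $L(M)$-definable function of some $\nabla^nu$. By Lemma 2.3(a), after increasing $n$ the pieces are given by $L(M)$-conditions on $\nabla^nu$. This proves (J1).

For (J2) with $n=1$, finitely many formulas $\psi$ from (D2) cover all pairs $(r(u(x)),r(v(x)))$. Glue the corresponding functions $\Lambda_i$ along these $L(M)$-formulas. If (J2) holds for $n$, the case $n=1$ applies to $\nabla^nv$ and $\nabla^nu$. It gives $\nabla^{n+1}v\preceq(\nabla^nv,\nabla^{n+1}u)\preceq(v,\nabla^{n+1}u)$. ∎

## 3. Density

The following lemma adapts the classical prolongation argument for differential kernels; compare [Pie], and [PPR, Claim 2.5] in case (A).

**Lemma 3.1.** *Let $a\in K^l$. For all large $n$ there is an $L(M)$-definable set $V\ni\nabla^na$ with $\dim V=\dim(\nabla^na/M)$, such that every $L$-generic $b\in V$ over $M$ satisfies $b\equiv^L_M\nabla^na'$ for some $a'$.*

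*Proof.* For an index $\alpha=(\theta,j)$, of *order* $|\theta|$, put $a_\alpha=\theta a_j$ and $i\alpha=(\partial_i\theta,j)$. Order the indices first by $|\theta|$, then by $j$, then lexicographically. Thus $\alpha<\beta$ if and only if $i\alpha<i\beta$.

Call $\alpha$ a *leader* if $a_\alpha\in\operatorname{cl}(Ma_{<\alpha})$. By (D2), if $\alpha$ is a leader then so is $i\alpha$. In the commuting case, Dickson's lemma shows that only finitely many leaders are minimal under divisibility, and we take $n\ge1$ at least twice their orders. In the free case take any $n\ge1$.

Define $V$ by the following conditions on $(b_\alpha)$, all taken from (D2):

* $\psi_\alpha(b_{<\alpha},b_\alpha)$, for each leader $\alpha$ of order at most $n$;
* $b_{i\alpha}=\Lambda_{\alpha,i}(b_{<\alpha},b_\alpha,(b_{i\beta})_{\beta<\alpha})$, for each $i$ and each leader $\alpha$ of order less than $n$.

Both $\dim V$ and $\dim(\nabla^na/M)$ equal the number of non-leaders of order at most $n$.

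Let $b\in V$ be $L$-generic over $M$. Its non-leader coordinates are independent over $M$. By (D1) there are admissible $D_i$ extending $\partial_i|_M$ with $D_ib_\beta=b_{i\beta}$ for all non-leaders $\beta$ of order less than $n$. By induction and the equations of $V$, this holds for all $\beta$ of order less than $n$. By Lemma 2.2 it suffices to extend $b$ to a formal jet over $M$. In the free case, apply all words in the $D_i$ to the coordinates of order $0$.

In the commuting case we define $b_\alpha$ by induction, for $\alpha$ of order greater than $n$. The induction hypothesis is:

1. for $\beta<\alpha$, we have $b_\beta\in\operatorname{cl}(Mb_{<\beta})$ exactly when $\beta$ is a leader;
2. there are admissible $D_i$ extending $\partial_i|_M$ with $D_ib_\beta=b_{i\beta}$ whenever $i\beta<\alpha$.

If $\alpha=i\gamma$, write $\gamma=\alpha-i$. Let $J$ be the set of $i$ for which $\alpha-i$ exists and is a leader. By the choice of $n$, the set $J$ is nonempty exactly when $\alpha$ is a leader. For $i\in J$ put $v_i=D_ib_{\alpha-i}$. By (D2), $v_i\in\operatorname{cl}(Mb_{<\alpha})$.

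We claim that $v_i=v_j$ for all $i,j\in J$. Suppose first that $i\ne j$ and $\epsilon=\alpha-i-j$ is a leader. Then $[D_i,D_j]$ vanishes on $Mb_{<\epsilon}$, hence at $b_\epsilon$, which says that $v_i=v_j$.

In general, take minimal leaders $\mu$ and $\mu'$ dividing $\alpha-i$ and $\alpha-j$. Their least common multiple has order at most $n$, so it divides some $\alpha-k$. Then $k\in J$. If $k\neq i$, then $\mu$ divides $\alpha-i-k$, so $v_i=v_k$ by the first case. Likewise $v_j=v_k$. This proves the claim.

Let $b_\alpha$ be this common value if $J\neq\emptyset$, and any element outside $\operatorname{cl}(Mb_{<\alpha})$ otherwise. If $\gamma=\alpha-i$ is a non-leader, use (D1) to change $D_i$ so that $D_ib_\gamma=b_\alpha$, keeping its values on $Mb_{<\gamma}$. This maintains the hypothesis.

Finally, choose admissible $D_i$ extending $\partial_i|_M$ with $D_ib_\beta=b_{i\beta}$ for all non-leaders $\beta$. Comparing with the derivations from the finite stages by (D3), we get this equation for all $\beta$. ∎

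**Proposition 3.2.** *Every nonempty $L_\Delta(M)$-definable subset $X$ of a sort is a dense subset of some $L(M)$-definable set.*

*Proof.* Fix $e\in X$ and a representative $a$. Apply Lemma 3.1 with $n$ so large that "$x$ represents an element of $X$" is an $L(M)$-condition on $\nabla^nx$. Intersect $V$ with that condition. Let $\rho$ send a point of $V$ to the class of its order $0$ part, and put $k=\dim(\nabla^na/Me)$.

Choose an $L(M)$-definable set $Y_e\ni e$ of dimension $\dim(e/M)$, over which all fibres of $\rho$ have dimension at least $k$. By additivity, every $L$-generic point of $Y_e$ over $M$ is the image of an $L$-generic point of $V$. So its $L(M)$-type is realized in $X$.

By compactness, finitely many $Y_e$ cover $X$. Let $Y$ be their union. Suppose $Z\subseteq Y$ is $L(E)$-definable of dimension $\dim Y$, with $E\supseteq M$ differential. Take $z\in Z$ that is $L$-generic over $E$. Then $z\downarrow_ME$, and $z$ is $L$-generic in one of the $Y_e$. By Lemma 2.3(b) with $n=0$, the type $\operatorname{tp}_L(z/E)$ is realized in $X$. So $X$ meets $Z$. ∎

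## 4. Proof of Theorem B

Let $\varepsilon$ be the $L_\Delta$-code of $X\subseteq K^n$. By (QE), $X=\{x:\nabla^kx\in Y_b\}$, where $Y_b\subseteq K^l$ is $L$-definable over a real tuple $b$. It suffices to replace $Y_b$ by an $L$-definable set invariant under $\operatorname{Aut}_\Delta(K/\varepsilon)$.

### Case (A)

Let $A$ be the set of elements of $K$ that are $L_\Delta$-algebraic over $\varepsilon$. It is a differential field containing $F$.

**Step 1.** *For every $B\subseteq K$ there is $b'\equiv^\Delta_{A\varepsilon}b$ with $\langle b'\rangle\downarrow_AB$.*

Let $S_{-1}$ be the space of global $L_\Delta$-types $q(y)$ extending $\operatorname{tp}_\Delta(b/A\varepsilon)$. Let $I_j(q)$ be the prime ideal of polynomials over $K$ that vanish at $\nabla^jy$ according to $q$. Let $d_j$ be the maximal dimension of the variety of $I_j(q)$ for $q\in S_{j-1}$. Let $S_j\subseteq S_{j-1}$ be the set of types attaining it. Each $S_j$ is nonempty, closed and invariant under $\operatorname{Aut}_\Delta(K/A\varepsilon)$.

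By compactness there are $q_1,\dots,q_t\in S_{j-1}$ such that, for every $q\in S_{j-1}$, the ideal $I_j(q)$ contains some $I_j(q_i)$. For $q\in S_j$, maximality of the dimension forces equality. So only finitely many ideals $I_j(q)$ occur for $q\in S_j$, and $\operatorname{Aut}_\Delta(K/A\varepsilon)$ permutes them. The elements of their fields of definition thus have finite orbits, and so lie in $A$.

Take $q\in\bigcap_jS_j$, and let $b'$ realize its restriction to $A\varepsilon B$. For every $j$,
$$\dim(\nabla^jb'/A)\le d_j\le\dim(\nabla^jb'/AB).$$
This proves Step 1.

**Step 2: a majority vote.** By Step 1, choose realizations $b_0,\dots,b_{2l}$ of $\operatorname{tp}_\Delta(b/A\varepsilon)$ with the sets $\langle b_i\rangle$ independent over $A$. Put
$$Y^*_{\bar b}=\{z\in K^l:\ z\in Y_{b_i}\text{ for at least }l+1\text{ indices }i\}.$$
Each $Y_{b_i}$ pulls back to $X$ under $\nabla^k$, so $Y^*_{\bar b}$ does too.

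Let $W$ be the set of $z$ such that $z\equiv^L_A\nabla^kx$ for some $x$. By saturation, $W$ is the intersection of the $L(A)$-definable sets containing $\nabla^k(K^n)$. We claim that
$$Y^*_{\bar b}\cap W=Y^*_{\bar b'}\cap W\quad\text{whenever }\bar b'\equiv^\Delta_{A\varepsilon}\bar b.\tag{4.1}$$

Let $z\in W$. By Step 1, choose $b^*\equiv^\Delta_{A\varepsilon}b$ with $\langle b^*\rangle\downarrow_Az\langle\bar b\,\bar b'\rangle$. By (W), at least $l+1$ indices $i$ satisfy $z\downarrow_A\langle b_i\rangle$, and therefore $z\downarrow_A\langle Ab_ib^*\rangle$. For such an $i$, Lemma 2.3(b) gives $x$ with $\nabla^kx\equiv^L_{b_ib^*}z$. Hence
$$z\in Y_{b_i}\iff x\in X\iff z\in Y_{b^*}.$$
These indices form a majority, so $z\in Y^*_{\bar b}$ if and only if $z\in Y_{b^*}$. The same argument applies to $\bar b'$, which proves (4.1).

**Step 3.** By compactness in the variables $(z,\bar b')$, statement (4.1) remains true with $W$ replaced by some $L(A)$-definable $W_0\supseteq\nabla^k(K^n)$. Then $Y^*_{\bar b}\cap W_0$ is $L$-definable, pulls back to $X$, and is invariant over $A\varepsilon$. Its code is therefore algebraic over $\varepsilon$. The union of its finitely many conjugates over $\varepsilon$ is the required set.

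### Case (O)

This case is known. For completeness we give the argument, which goes back to Tressl (see [FK]).

The topological closure of an $L_\Delta$-definable set $X'\subseteq K^l$ is $L$-definable. To see this, decompose the set given by Proposition 3.2 into cells. The set $X'$ is topologically dense in the cells of top dimension, and induction on dimension handles the rest.

Now suppose $X_0,X_1$ are $L_\Delta(\varepsilon)$-definable, and some $L$-definable $Y$ contains $X_1$ and misses $X_0$. We show by induction on $\dim Z$, where $Z=\overline{X_0\cup X_1}$, that an $\varepsilon$-invariant $L$-definable set does the same. This is trivial if $Z$ is empty.

The set $Z'=\overline{X_0}\cap\overline{X_1}$ lies in the union of the frontiers of $Z\cap Y$ and $Z\setminus Y$, so $\dim Z'<\dim Z$. By induction, some invariant $Y'$ contains $X_1\cap Z'$ and misses $X_0\cap Z'$. Then $(\overline{X_1}\setminus Z')\cup(Y'\cap Z')$ works. Apply this to $X_1=\nabla^k(X)$ and $X_0=\nabla^k(K^n\setminus X)$. ∎

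By Theorem B and compactness, every set interpretable over $M$ is in $L_\Delta(M)$-definable bijection with a subset of a sort of $K^{eq}$. By Lemma 2.3(c), finite-dimensionality does not depend on the chosen bijection.

## 5. Generic elements

From now on $\Gamma$ is an $L_\Delta(M)$-definable group in a sort of $K^{eq}$. **In Sections 5–8, $M$ is tacitly included in all parameter sets and closures.**

Write $a\downarrow^\Delta_BC$ for $\langle a\rangle\downarrow_{\langle B\rangle}\langle C\rangle$. By Lemma 2.3, this relation satisfies extension for $L_\Delta$-types and is unaffected by passing to $\operatorname{dcl}_\Delta$.

By Lemma 2.4 there are $N$ and an $L(M)$-definable function $\Phi$ such that, on $\Gamma^3$ and for all $n$,
$$xgy=\Phi(\nabla^Nx,\nabla^Ny;\nabla^Ng),\qquad\nabla^n(xgy)\preceq\nabla^{n+N}(x,g,y).\tag{5.1}$$

We construct generic elements by a variant of stratified ranks [P2] and dividing patterns [A].

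A *test* is a pair $(\xi,\varphi)$. Here $\xi(x)$ is a finite list of entries of the tuples $\theta r(x)$, and $\varphi(z,w)$ is an $L$-formula in real variables all of whose instances $\varphi(z,b)$ have dimension less than $|z|=|\xi|$. A *pattern* is a finite, possibly empty, sequence of tests.

An element $a\in\Gamma$ *exhibits* the pattern $(\xi_i,\varphi_i)_{1\le i\le k}$ over $B$ if there are $g_i,h_i\in\Gamma$ and real tuples $b_i$ such that, for each $i$:

* $\varphi_i(\xi_i(g_iah_i),b_i)$ holds;
* $\xi_i(g_iah_i)$ is an independent tuple over $B_i=\langle B\,g_{\le i}\,h_{\le i}\,b_{<i}\rangle$.

For a fixed pattern this is a closed condition on $a$ and an enumeration of $B$. Let $P(a/B)$ be the set of patterns that $a$ exhibits over $B$, and put $P(a)=P(a/M)$.

**Lemma 5.1.**

(a) *If $g,h\in\Gamma\cap\operatorname{dcl}_\Delta(B)$, then $P(gah/B)=P(a/B)$.*

(b) *If $B\subseteq C$, then $P(a/C)\subseteq P(a/B)$, with equality if and only if $a\downarrow^\Delta_BC$.*

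*Proof.* For (a), translate the witnesses $g_i,h_i$. The inclusion in (b) is clear.

Suppose $a\downarrow_B^\Delta C$. Move the witnesses $w$ of a pattern in $P(a/B)$ over $Ba$ so that $w\downarrow^\Delta_{Ba}C$. Then $aw\downarrow^\Delta_BC$, so they are also witnesses over $C$.

Suppose instead that $a\downarrow^\Delta_BC$ fails. Some list $\xi(a)$, of order at most $n$ say, is independent over $\langle B\rangle$ but not over $\langle C\rangle$. So there is a test $t=(\xi,\varphi)$ such that $\varphi(\xi(a),b)$ holds for some $b$ from $\langle C\rangle$. Prefixing $t$ to a pattern in $P(a/C)$ gives a pattern in $P(a/B)$.

If the two sets were equal, $a$ would exhibit the constant pattern $(t,\dots,t)$ of every length over $B$. But for witnesses of such a pattern, (5.1) gives $\xi(g_iah_i)\subseteq\operatorname{cl}(B_i\nabla^{n+N}a)$. Hence
$$\dim(\nabla^{n+N}a/B_ib_i)<\dim(\nabla^{n+N}a/B_i)$$
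for each $i$. This bounds the length, a contradiction. ∎

If $a\downarrow^\Delta b$, then $P(a)=P(a/b)=P(ab/b)\subseteq P(ab)$, and likewise $P(b)\subseteq P(ab)$. So the sets $P(a)$ form a directed family. By compactness, their union $P^*$ equals $P(a)$ for some $a$.

Call $a$ *generic over $B$* if $P(a/B)=P^*$. Lemma 5.1 gives:

* $a$ is generic over $B$ if and only if it is generic over $M$ and $a\downarrow^\Delta B$. In particular, generics over $B$ exist.
* If $a$ is generic over $B$, so is $gah$ for all $g,h\in\Gamma\cap\operatorname{dcl}_\Delta(B)$.
* "$a$ is generic over $b$" is a closed condition on $(a,b)$.

A pair $(x,y)$ is *generic over $B$* if $x$ is generic over $B$ and $y$ is generic over $Bx$. This notion is symmetric in $x$ and $y$.

**Lemma 5.2.** *For each $k$, the condition "$x$ is generic and $\dim\nabla^Nx=k$" is closed.*

*Proof.* Fix a generic type $p$ over $M$, and consider the generic pairs $(x_0,x)$ with $x_0\models p$. Put $g=xx_0^{-1}$. It is generic over $x_0$. So $x_0$ is generic over $g$, and hence so is $x=gx_0$.

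Let $v=\nabla^Nx$, $w=\nabla^{2N}x_0$ and $g^*=\nabla^{2N}g$. By (5.1), $v\in\operatorname{dcl}_L(wg^*)$. Therefore
$$\dim w=\dim(w/g^*)=\dim v+\dim(w/vg^*).$$
The left side is a constant $k_0$ determined by $p$. So on these pairs, $\dim v=k$ is equivalent to the closed condition "$\dim v\ge k$ and $\dim(w/vg^*)\ge k_0-k$". Every generic $x$ occurs in such a pair, and projections of closed conditions are closed. ∎

## 6. Coordinates in which the group law has no derivatives

We study the germ of the map $(x,y)\mapsto xgy$. The use of two-sided translation germs goes back to Hrushovski, and it underlies [P1] and [PPR]; see [HR, §3].

A set $A\subseteq K^{eq}$, not necessarily differential, *supports* $g\in\Gamma$ if there are $n$ and an $L(A)$-definable function $f$ such that
$$xgy=f(\nabla^nx,\nabla^ny)\quad\text{for all pairs }(x,y)\text{ generic over }Ag.$$

Let $Q_k$ be the set of tuples $w$ of dimension $k$ such that $w\equiv^L(\nabla^Nx,\nabla^Ny)$ for some generic pair $(x,y)$. By Lemma 5.2, $Q_k$ is $L(M)$-type-definable. We consider only the finitely many $k$ with $Q_k\neq\emptyset$.

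A *frame* is a family $\mathbf Y=(Y_k)$ of $L(M)$-definable sets with $Y_k\supseteq Q_k$ and $\dim Y_k=k$. Frames exist by compactness, and the intersection of two frames is a frame. Define an $L(M)$-definable equivalence relation by
$$z\sim_{\mathbf Y}z'\iff\text{for each }k,\ \ \Phi(w;z)=\Phi(w;z')\text{ for almost all }w\in Y_k.$$
Let $e_{\mathbf Y}(g)\in K^{eq}$ be the class of $\nabla^Ng$. If $\mathbf Y'\subseteq\mathbf Y$, then $e_{\mathbf Y'}\preceq e_{\mathbf Y}$.

**Lemma 6.1.**

(a) *The map $e_{\mathbf Y}$ is injective on $\Gamma$, and $e_{\mathbf Y}(g)$ supports $g$.*

(b) *If $A$ supports $g$, then $e_{\mathbf Y}(g)\in\operatorname{dcl}_L(A)$ for some frame $\mathbf Y$.*

*Proof.* Put $z=\nabla^Ng$.

(a) Let $C$ be the class of $z$. Let $f(w)$ be the value taken by $\Phi(w;z')$ for almost all $z'\in C$, if there is one. This function is $L$-definable over $e_{\mathbf Y}(g)$.

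Let $(x,y)$ be generic over $g$, and put $w=(\nabla^Nx,\nabla^Ny)$. Then $w\in Y_k$ for $k=\dim w=\dim(w/z)$. If $z'\in C$ is $L$-generic over $zw$, then $z'\downarrow_zw$. So $\dim(w/zz')=k$, and $\Phi(w;z')=\Phi(w;z)$. Hence $f(w)=xgy$.

If $e_{\mathbf Y}(g)=e_{\mathbf Y}(g')$, a pair generic over $g,g'$ gives $xgy=xg'y$. So $g=g'$.

(b) Let $f$ and $n\ge N$ witness that $A$ supports $g$. Suppose $w^+\equiv^L(\nabla^nx,\nabla^ny)$ for a generic pair, and $w^+\downarrow Az$. Let $w$ be its truncation to order $N$. Then
$$f(w^+)=\Phi(w;z).$$
Indeed, move $w^+$ over $Az$ so that $w^+\downarrow\langle Ag\rangle$. By Lemma 2.3(b), its $L$-type over $Az$ is then realized by the jet of a pair generic over $Ag$.

The validity of this equation for all such $w^+$ depends only on $\operatorname{tp}_L(z/A)$. Also, any $w\in Q_k$ independent from $Azz'$ extends to such a tuple $w^+$ independent from $Azz'$. So the following closed conditions on $(z',w)$ are inconsistent:
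$$z'\equiv^L_Az,\qquad w\in Q_k,\qquad\dim(w/Azz')\ge k,\qquad\Phi(w;z)\ne\Phi(w;z').$$
By compactness they remain inconsistent with $Q_k$ replaced by $Y_k$, for some frame $\mathbf Y$. Then $z'\sim_{\mathbf Y}z$ whenever $z'\equiv^L_Az$, as required. ∎

Choose a frame minimizing $\dim e_{\mathbf Y}(g)$, and put $\Sigma(g)=\operatorname{cl}(e_{\mathbf Y}(g))$. Since frames are closed under intersection, Lemma 6.1 shows that $\Sigma(g)$ is the least of the sets $\operatorname{cl}(A)$ with $A$ supporting $g$. It has finite dimension and lies in $\operatorname{cl}\langle g\rangle$.

**Lemma 6.2.** *Let $g,h\in\Gamma$.*

(a) *$\Sigma(gh)$, $\Sigma(hg)$ and $\Sigma(g)$ have the same closure over $\langle h\rangle$.*

(b) *$\Sigma(gh)\subseteq\operatorname{cl}(\Sigma(g)\cup\Sigma(h))$.*

(c) *There is $d$ such that $\dim\Sigma(g)\le d$ for all $g$, with equality for all generic $g$.*

*Proof.* (a) Let $A$ support $g$ via $f$. If $(x,y)$ is generic over $A,g,h$, then so is $(x,hy)$. Thus $x(gh)y=f(\nabla^nx,\nabla^n(hy))$. By (5.1), $A\cup\langle h\rangle$ supports $gh$. Hence $\Sigma(gh)\subseteq\operatorname{cl}(\Sigma(g)\langle h\rangle)$. Multiplying by $h^{-1}$ gives the converse, and left multiplication is symmetric.

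(b) Put $C=\operatorname{cl}(\Sigma(g)\cup\Sigma(h))$. Suppose first that $g\downarrow^\Delta h$. Then $\langle g\rangle\downarrow_C\langle h\rangle$, so by (a),
$$\Sigma(gh)\subseteq\operatorname{cl}(C\langle g\rangle)\cap\operatorname{cl}(C\langle h\rangle)=C.$$
In general, take $a$ generic over $g,h$. Then $a\downarrow^\Delta g$ and $ag\downarrow^\Delta h$. Two applications of the first case give $\Sigma(agh)\subseteq\operatorname{cl}(C\,\Sigma(a))$. By (a),
$$\Sigma(gh)\subseteq\operatorname{cl}(C\langle a\rangle)\cap\operatorname{cl}\langle g,h\rangle=C.$$

(c) Let $a$ be generic over $g$. Then $ag$ is generic over $g$, and (a) gives
$$\dim\Sigma(g)=\dim(\Sigma(ag)/\langle a\rangle)\le\dim\Sigma(ag)=\dim(\Sigma(ag)/\langle g\rangle)=\dim\Sigma(a).$$
Every generic type has a realization generic over $g$, so (c) follows. ∎

**Lemma 6.3.** *There is an $L_\Delta(M)$-definable injection $c_0$ on $\Gamma$ with $\operatorname{cl}(c_0(g))=\Sigma(g)$ for every $g\in\Gamma$.*

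*Proof.* The open conditions $\dim e_{\mathbf Y}(g)\le d$ form a directed cover of $\Gamma$. By compactness, one map $e=e_{\mathbf Y}$ satisfies $\dim e(g)\le d$ for all $g$. So $\Sigma(g)\subseteq\operatorname{cl}(e(g))$ for all $g$, with equality for generic $g$.

By Lemma 6.2(a), every generic $g$ satisfies
$$r(e(g))\subseteq\operatorname{cl}(\langle a\rangle\,e(ag))\quad\text{for all }a\text{ generic over }g.\tag{6.1}$$
The failure of (6.1) is the projection of a closed condition on $(g,a)$. By compactness, (6.1) holds on an $L_\Delta(M)$-definable set $X\subseteq\Gamma$ containing all generics.

Let $g\in X$, and let $a$ be generic over $g$. Since $ag$ is generic, $\operatorname{cl}(e(ag))=\Sigma(ag)$. By (6.1) and Lemma 6.2(a),
$$r(e(g))\subseteq\operatorname{cl}(\langle a\rangle\Sigma(g))\cap\operatorname{cl}\langle g\rangle=\Sigma(g).$$
So $\operatorname{cl}(e(g))=\Sigma(g)$ for all $g\in X$.

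Take a $\downarrow^\Delta$-independent sequence $(a_j)_{j<\omega_1}$ of generics. Given $g$, apply (W) to each $\nabla^ng$. This shows that some $a_j$ is generic over $g$, so that $a_jg\in X$. By compactness, finitely many sets $a_j^{-1}X$ cover $\Gamma$. Since $M$ is a model, there is such a cover with $a_1,\dots,a_t\in\Gamma(M)$.

Put $c_0(g)=(j,e(a_jg))$, where $j$ is least with $a_jg\in X$. This map is injective. Also $\operatorname{cl}(c_0(g))=\Sigma(a_jg)=\Sigma(g)$ by Lemma 6.2(a). ∎

A *good coordinate* on $\Gamma$ is an $L_\Delta(M)$-definable injection $u$ into a sort such that $u(gh^{-1})\preceq(u(g),u(h))$ as maps on $\Gamma^2$. Equivalently, multiplication and inversion on $u(\Gamma)$ are restrictions of $L(M)$-definable functions.

**Theorem 6.4.** *$\Gamma$ has a good coordinate $u$ such that:*

1. *$u(\Gamma)=\{v:\nabla v\in Z\}$ for some $L(M)$-definable $Z$;*
2. *if $\Gamma$ is finite-dimensional, then $\nabla u\preceq u$;*
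3. *if $\Gamma$ is real, then $u$ is real-valued.*

*Goodness, (1) and (2) pass to every $u'\asymp u$.*

*Proof.* We start with the last assertion. It is clear for goodness, and it follows from (J2) for (2). For (1), write $u=\alpha u'$ and $u'=\beta u$ with $\alpha,\beta$ total and $L(M)$-definable. Then
$$u'(\Gamma)=\{v:\beta\alpha(v)=v\text{ and }\nabla(\alpha(v))\in Z\},$$
and $\nabla(\alpha(v))\preceq\nabla v$ by (J2).

Put $c(g)=(c_0(g),c_0(g^{-1}))$. By Lemmas 6.2(b) and 6.3,
$$r(c(gh^{-1}))\subseteq\operatorname{cl}(c(g),c(h))\quad\text{for all }g,h\in\Gamma.$$
Prolonging turns this algebraicity into definability. For all large $n$, (J2) and then (J1) give
$$\nabla^nc(gh^{-1})\preceq\big(c(gh^{-1}),\nabla^nc(g),\nabla^nc(h)\big)\preceq\big(\nabla^nc(g),\nabla^nc(h)\big).$$
So $u=\nabla^nc$ is good for all large $n$. We check the other properties for large $n$.

(1) By Lemma 2.3(a), $c(\Gamma)=\{e:\nabla^ne\in Z_0\}$ for an $L(M)$-definable $Z_0$. A tuple $v=(e,(v_\theta))$ lies in $u(\Gamma)$ exactly when $v\in Z_0$, $v_{\partial_i}=\partial_ir(e)$, and $v_{\partial_i\theta}=\partial_iv_\theta$ for $1\le|\theta|<n$. This is an $L(M)$-condition on $\nabla v$.

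(2) The conditions $r(\nabla^nc(g))\subseteq\operatorname{cl}(\nabla^{n-1}c(g))$ are open. By (D2) each implies the next, and by finite-dimensionality they cover $\Gamma$. So for large $n$ the condition holds on all of $\Gamma$. Then (J2) gives $\nabla u\preceq(u,\nabla\nabla^{n-1}c)\asymp u$.

(3) Let $\iota:\Gamma\to K^l$ be the inclusion. By (J1), $\iota\preceq\nabla^pc$ and $c\preceq\nabla^q\iota$ for some $p,q$. For $n\ge p+q$, (J2) gives $u\asymp(\nabla^q\iota,\nabla^n(r\circ c))$. Replace $u$ by this real-valued map. ∎

## 7. Hulls and prolongations

Let $u$ be a good coordinate on $\Gamma$. A *hull* of $(\Gamma,u)$ is an $L(M)$-interpretable group $G$ together with a group embedding $j:\Gamma\to G$ such that $j\asymp u$ and $j(\Gamma)$ is dense in $G$.

If $X$ is dense in $Y$, then $X^k$ is dense in $Y^k$. This follows by induction: a subset of $Y^k$ of full dimension has fibres of full dimension over a subset of $Y$ of full dimension. Consequently:

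* **(T)** An $L(K)$-formula that holds on $X^k$ holds almost everywhere on $Y^k$.

The next proof is Weil's group chunk construction [W]; compare [PPP1].

**Proposition 7.1.** *A hull exists. It can be taken real if $u$ is real-valued.*

*Proof.* Identify $\Gamma$ with $u(\Gamma)$. Write $ab$ and $a^{-1}$ for total $L(M)$-definable functions extending its operations. By Proposition 3.2, $\Gamma$ is dense in an $L(M)$-definable set $Y$, of dimension $d$ say. Let $\mathcal G$ be the abstract group of $L(K)$-definable bijections between large subsets of $Y$, modulo agreement almost everywhere.

Let $Y_0$ be the set of $a\in Y$ such that, for almost all $x\in Y$,
$$ax\in Y,\qquad a^{-1}x\in Y,\qquad a^{-1}(ax)=x=a(a^{-1}x),\qquad(ax)x^{-1}=a.$$
For $a\in Y_0$, the map $x\mapsto ax$ defines an element $\lambda_a\in\mathcal G$. The last identity shows that $\lambda$ is injective.

Let $Y_1$ be the set of $a\in Y_0$ such that, for almost all $x$, we have $x,ax\in Y_0$ and $\lambda_a\lambda_x=\lambda_{ax}$. Both $Y_0$ and $Y_1$ are $L(M)$-definable. By (T) they contain $\Gamma$ and are large, and $\lambda|_\Gamma$ is a homomorphism. Put
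$$G=\{\gamma\in\mathcal G:\gamma\lambda_x=\lambda_{\gamma(x)}\text{ for almost all }x\}.$$
This is a subgroup of $\mathcal G$ containing $\lambda(Y_1)$. Each $\gamma\in G$ equals $\lambda_{\gamma(x)}\lambda_x^{-1}$ for almost all $x$. So $G$ is a quotient of $Y_1^2$. By definability of dimension, it is an $L(M)$-interpretable group.

Suppose $\gamma\in G$ has $\dim\gamma\ge d$. Take $x\in Y$ that is $L$-generic over $\gamma$ and the parameters of a bijection representing $\gamma$, and put $y=\gamma(x)$. Then $\gamma=\lambda_y\lambda_x^{-1}$, so $\dim(x,y)\ge2d$. By (T), $yx^{-1}\in Y_1$ and $\gamma=\lambda_{yx^{-1}}$. Thus $\dim G=d$, and $\lambda(Y_1)$ is large in $G$. So $(G,\lambda|_\Gamma)$ is a hull.

Finally, let $\gamma_0,\dots,\gamma_d$ be independent $L$-generics of $G$. By (W), every $\gamma\in G$ is independent from some $\gamma_i$, and then $\gamma\gamma_i\in\lambda(Y_1)$. So $d+1$ translates of $\lambda(Y_1)$ cover $G$, and they can be chosen over the model $M$. This gives an $L(M)$-definable injection $G\to Y_1\times\{0,\dots,d\}$, which proves the second assertion. ∎

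**Proposition 7.2.** *Let $(G,j)$ be a hull of $(\Gamma,u)$. Let $\phi:\Gamma\to G'$ be a homomorphism into an $L(M)$-interpretable group, with $\phi\preceq u$. Then $\phi=\bar\phi\circ j$ for a unique $L$-definable homomorphism $\bar\phi:G\to G'$, and $\bar\phi$ is defined over $M$.*

*Proof.* Write $\phi=f\circ j$, with $f:G\to G'$ an $L(M)$-definable map. By (T), $f(xy)=f(x)f(y)$ for almost all $(x,y)$.

Let $g\in G$, let $x,x'$ be independent $L$-generics over $g$, and put $y=x^{-1}x'$. Then $f(gx')=f(gx)f(y)$ and $f(x')=f(x)f(y)$. Hence $f(gx)f(x)^{-1}=f(gx')f(x')^{-1}$. Comparing any two $L$-generics with a third, we see that $f(gx)f(x)^{-1}$ takes a single value $\bar\phi(g)$ for almost all $x$.

The map $\bar\phi$ is $L(M)$-definable, and it extends $\phi$ by (T). It is a homomorphism because
$$f(ghx)f(x)^{-1}=f(ghx)f(hx)^{-1}\cdot f(hx)f(x)^{-1}.$$
For uniqueness, an $L$-definable subgroup of $G$ containing $j(\Gamma)$ is large, so it equals $G$. ∎

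In particular, hulls are unique up to a unique isomorphism.

**Definition.** Let $G$ be an $L(M)$-interpretable group. By (J2), $\nabla$ is a good coordinate on $G$. The *prolongation* $(\tau G,\nabla_G)$ is the hull of $(G,\nabla)$.

It can be taken real when $G$ is real. By uniqueness and (J2), it does not depend on $M$ or on the choice of $r$. Proposition 7.2 gives a homomorphism $\pi:\tau G\to G$ with $\pi\circ\nabla_G=\mathrm{id}$. For each $L$-definable homomorphism $f:G\to G'$, it also gives a homomorphism $\tau f$ with $\tau f\circ\nabla_G=\nabla_{G'}\circ f$.

For $m=1$ and $T$ o-minimal or $p$-adically closed, this is the prolongation of [PPP2]. That group is glued from charts $V\times K^d$ with $V\subseteq K^d$ open, in which the section is $x\mapsto(x,\partial x)$. By (J2), this section is $\asymp\nabla$. An $L$-generic point of $V\times K^d$ over any model extends to an infinite independent sequence, which is a formal jet by (D1). So the section has dense image by Lemma 2.2, and the group of [PPP2] is a hull of $(G,\nabla)$.

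## 8. Proof of Theorem A

By Theorem B we may assume that $\Gamma$ lies in a sort of $K^{eq}$. Take $u$ from Theorem 6.4 and a hull $(G,j)$ of $(\Gamma,u)$. If $\Gamma$ is real, we take $G$ and $\tau G$ real, which gives (1).

Identify $\Gamma$ with the dense subgroup $j(\Gamma)$ of $G$. Since $j\asymp u$ and $\nabla_G\asymp\nabla$, Theorem 6.4(1) gives an $L(M)$-definable $Z\subseteq\tau G$ with
$$\Gamma=\{g\in G:\nabla_G(g)\in Z\}.\tag{8.1}$$

The homomorphism $\nabla_G|_\Gamma$ is a good coordinate on $\Gamma$. Let $G_1$ be its hull. By Proposition 7.2, $\nabla_G|_\Gamma$ extends to an $L(M)$-definable homomorphism $G_1\to\tau G$. Let $H$ be its image.

Subsets of $H$ of full dimension have preimages of full dimension, so $\nabla_G(\Gamma)$ is dense in $H$. The $L$-definable subgroup $\pi(H)$ contains $\Gamma$, so it equals $G$. Clearly $\Gamma\subseteq(G,H)^\Delta$.

Conversely, let $g\in G$ with $\nabla_G(g)\in H$. The set $Z\cap H$ contains $\nabla_G(\Gamma)$, so it is large in $H$. Its translate $\nabla_G(g)^{-1}(Z\cap H)$ is then large in $H$ too, and so contains $\nabla_G(\gamma)$ for some $\gamma\in\Gamma$. Thus $\nabla_G(g\gamma)\in Z$. By (8.1), $g\gamma\in\Gamma$, so $g\in\Gamma$. This proves $\Gamma=(G,H)^\Delta$.

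If $\Gamma$ is finite-dimensional, then $\nabla_G|_\Gamma\asymp j$ by Theorem 6.4(2). So we may take $G_1=G$. Then $H$ is the image of an $L(M)$-definable homomorphism $s:G\to\tau G$. Since $\pi\circ s$ is the identity on $\Gamma$, it is the identity on $G$. This gives (2). ∎

In finite dimension, homomorphisms are classified as well. A *$D$-group* is an $L$-interpretable group $G$ with an $L$-definable homomorphic section $s:G\to\tau G$. A morphism $(G,s)\to(G',s')$ is an $L$-definable homomorphism $f$ with $\tau f\circ s=s'\circ f$.

**Corollary 8.1.** *The functor $(G,s)\mapsto(G,s)^\Delta$ is an equivalence from the category of $D$-groups in which $(G,s)^\Delta$ is dense to the category of finite-dimensional interpretable groups and $L_\Delta$-definable homomorphisms.*

*Proof.* Choose $M$ containing all the parameters involved. On $(G,s)^\Delta$ we have $\nabla g\preceq g$, hence $\nabla^ng\preceq g$ for all $n$ by (J2). So this group is finite-dimensional.

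By (J1), every $L_\Delta$-definable homomorphism $(G,s)^\Delta\to(G',s')^\Delta$ is therefore the restriction of an $L$-definable map. By Proposition 7.2, it extends uniquely to an $L$-definable homomorphism $f:G\to G'$. The homomorphisms $\tau f\circ s$ and $s'\circ f$ agree on a dense subgroup, so they are equal. Thus the functor is fully faithful. It is essentially surjective by Theorem A. ∎
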